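\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Exact powers of $2$ in internal congruences]{Exact powers of $2$ in the internal congruences for partitions into odd parts with designated summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Lewis, and Lovejoy defined $PDO(n)$ as the number of partitions of $n$ into odd parts in which one part of each size is marked. Chern and Sellers later showed that $PDO(2^{2K+3}n)\equiv PDO(2^{2K+1}n)\pmod{2^{2K+3}}$ for $K\ge 1$. We prove that for $K\ge 2$ no higher power of $2$ works for all $n$ at once, but that the true modulus grows with the number of prime factors of $n$. For every multiple $N$ of $8$ we give an explicit exponent $\theta(N)$ with
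$$PDO(4N)\equiv PDO(N)\pmod{2^{\theta(N)}}.$$
Once the power of $2$ in $N$ passes an explicit threshold, this modulus is exact if and only if no prime $\ell\equiv 7,47\pmod{48}$ divides $N$ to an odd power. The contribution of those primes is not determined by any congruence condition, and we find its distribution. We also evaluate $PDO(N)$ modulo $2^{\theta(N)}$ in terms of a divisor sum and the $2$-adic logarithm of $9$. The main tools are a $3$-dissection of the generating function and a congruence modulo $8$ for the modular equations of prime degree on $X_0(12)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partition with designated summands}, in the sense of Andrews, Lewis, and Lovejoy \cite{ALL}, is a partition in which one part of each size carries a mark. We write $PDO(n)$ for the number of such partitions of $n$ into odd parts. For instance, the partitions
$$5,\qquad 3+1+1,\qquad 1+1+1+1+1$$
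can be marked in one, two, and five ways, so $PDO(5)=8$. With $E_d:=\prod_{n\ge1}(1-q^{dn})$, the generating function is \cite[eq.~(1.6)]{ALL}
$$\sum_{n=0}^\infty PDO(n)q^n=\frac{E_4E_6^2}{E_1E_3E_{12}}.$$

Congruences for $PDO(n)$ modulo small powers of $2$ appear in \cite{BO,HBN,Sel}. In particular, Sellers \cite{Sel} found that $PDO(4n)\equiv PDO(n)\pmod 4$ and $PDO(16n)\equiv PDO(4n)\pmod 8$. Chern and Sellers \cite{CS} then proved that, for $K\ge1$ and $n\ge0$,
\begin{equation}\label{eq:CS}
PDO(2^{2K+3}n)\equiv PDO(2^{2K+1}n)\pmod{2^{2K+3}}.
\end{equation}
(Their statement also allows $K=0$. That case is not covered by their proof and has to be omitted, since $PDO(8)-PDO(2)=20$.) To our knowledge, \eqref{eq:CS} has not been improved. In related work, Saikia, Talukdar, and Tang \cite{STT} obtained similar families for colored overpartitions into odd parts, with an extra factor $2$ or $4$ on certain subprogressions. Wang \cite{Wang} studied the best modulus valid for all $n$ in such families at primes $p\ge5$.

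Here we ask for the power of $2$ in each individual difference $PDO(4N)-PDO(N)$. Let $\nu$ be the $2$-adic valuation, and let $\ell$ always denote a prime $\ge5$. We attach the following notation to a positive integer $N$. Write
$$N=2^k3^\alpha m,\qquad m=\prod_\ell \ell^{e_\ell},$$
and let $\cP$ be the set of primes $\ell$ for which $e_\ell$ is odd. Let $r\in\{0,1,2\}$ be the residue of $N-1$ modulo $3$, and put
\begin{align*}
w&:=\sum_{\ell\in\cP}\big(\min\{3,\nu(\ell+1)\}+\nu(e_\ell+1)-1\big),\\
h&:=\#\{\ell\in\cP:\ell\equiv7\ (\mathrm{mod}\ 24)\}.
\end{align*}
Finally, define
$$\theta(N):=\begin{cases}
k+1+r+w, & \text{if $r\ne0$},\\
\min\{k+1,\ 3\lceil k/2\rceil-1-h\}+w, & \text{if $r=0$}.
\end{cases}$$

\begin{theorem}\label{th:main}
For every positive multiple $N$ of $8$,
\begin{equation}\label{eq:main}
PDO(4N)\equiv PDO(N)\pmod{2^{\theta(N)}}.
\end{equation}
Suppose in addition that
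\begin{equation}\label{eq:range}
k\ge4,\quad\text{and either}\quad r\ne0\quad\text{or}\quad k+1<3\lceil k/2\rceil-1-h.
\end{equation}
Then $\nu\big(PDO(4N)-PDO(N)\big)=\theta(N)$ if and only if $\cP$ contains no prime congruent to $7$ or $47$ modulo $48$.
\end{theorem}

For example, if $N=2^k\cdot3\cdot5\cdot11\cdot23$ with $k\ge4$, the exact exponent is $k+9$, whereas \eqref{eq:CS} gives at most $k+2$. Neither the hypothesis $8\mid N$ nor the second entry of the minimum can be dropped; see Remark \ref{rem:sharp}. The following consequence is easier to compare with \eqref{eq:CS}.

\begin{corollary}\label{cor:CS}
Let $K,n\ge1$, and let $d(m)$ be the number of divisors of the part $m$ of $n$ prime to $6$. Then
$$PDO(2^{2K+3}n)\equiv PDO(2^{2K+1}n)\pmod{2^{2K+2+\max\{1,\nu(d(m))\}}}.$$
For $k\ge5$, the largest power of $2$ dividing $PDO(2^{k+2}n)-PDO(2^kn)$ for all $n$ is $2^{2\lceil k/2\rceil+1}$.
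\end{corollary}

Behind Theorem \ref{th:main} is a formula for $PDO(N)$ itself. Let $\sigma(m)$ be the sum of the divisors of $m$, and use the $2$-adic logarithm to define
$$\varrho:=\frac{8}{\log 9}=\bigg(\sum_{j\ge1}\frac{(-8)^{j-1}}{j}\bigg)^{-1}\in 5+8\Z_2.$$

\begin{theorem}\label{th:formula}
For every positive multiple $N$ of $8$,
\begin{equation}\label{eq:formula}
PDO(N)\equiv(-2)^r\varrho\,\frac{\sigma(m)}{3^\alpha m}\pmod{2^{\theta(N)}\Z_2}.
\end{equation}
Under \eqref{eq:range}, the modulus is exact if and only if $\cP$ contains no prime congruent to $7$ or $47$ modulo $48$.
\end{theorem}

Our last theorem covers the two exceptional classes. It also shows that they cannot be resolved by replacing $48$ with a larger modulus.

\begin{theorem}\label{th:beta}
There are constants $\beta(\ell)\in\{1,2,\ldots\}\cup\{\infty\}$ such that, for every odd $n\ge1$ and $N=2^kn$,
\begin{equation}\label{eq:limit}
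\lim_{k\to\infty}\Big(\nu\big(PDO(4N)-PDO(N)\big)-k-1-r\Big)=\sum_{\ell\in\cP}\big(\beta(\ell)+\nu(e_\ell+1)-1\big).
\end{equation}
If $\ell\not\equiv7,47\pmod{48}$, then $\beta(\ell)=\min\{3,\nu(\ell+1)\}$; otherwise $\beta(\ell)\ge4$.

Moreover, let $48\mid M$, $\gcd(c,M)=1$, and $c\equiv7$ or $47\pmod{48}$. For each $i\ge4$, the primes with $\beta(\ell)=i$ have density $2^{3-i}$ among the primes $\ell\equiv c\pmod M$.
\end{theorem}

Let $\varphi(-q)=E_1^2/E_2$ and $\psi(q)=E_2^2/E_1$ be Ramanujan's theta functions. Our auxiliary functions are
\begin{align*}
t&:=-q\,\frac{E_1^3E_6^9}{E_2^3E_3^9}=-q+3q^2-\cdots,\\
s&:=\frac12\left(\frac{\varphi(-q)^2}{\varphi(-q^3)^2}-1\right)=-2q+2q^2+\cdots,\\
u&:=q\,\frac{E_6^8}{E_3^8}=q+8q^4+36q^7+\cdots.
\end{align*}
We write $[q^n]f$ for the coefficient of $q^n$ in $f$. Besides the unitizing operator $U$, we use the Hecke operators $T_\ell$ of weight zero:
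$$U\sum_n a_nq^n:=\sum_n a_{2n}q^n,\qquad T_\ell\sum_n a_nq^n:=\sum_n\big(a_{\ell n}+\ell^{-1}a_{n/\ell}\big)q^n,$$
where $a_{n/\ell}=0$ if $\ell\nmid n$. All these operators commute.

From \cite{CS} we take the generating function of $PDO(8n)$ and a modular equation of degree two. Estimating $U$ on weighted powers of a Hauptmodul is Watson's method \cite{Wat}; see \cite{BC} for its $2$-adic form. The idea that normalized iterates of $U$ approach a Hecke eigenfunction goes back to Atkin and O'Brien \cite{AO}. Ono and Taguchi \cite{OT} used Hecke operators to gain powers of $2$ from the prime factors of an index. Our key estimate, Theorem \ref{th:s}, is an analogue for operators of Hatada's congruence modulo $8$ for eigenvalues in level one \cite{Hat}.

Sect.~\ref{sec:mod} contains the modular equations and splits the generating function of $PDO(8n)$ into two pieces $A$ and $B$. These are analyzed in Sects.~\ref{sec:A} and \ref{sec:B}. The results above are proved in Sects.~\ref{sec:PDO} and \ref{sec:exc}, and Sect.~\ref{sec:conclusion} records some consequences and what remains open.

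\section{Modular equations}\label{sec:mod}

\subsection{Modular relations for $t$ and $u$}

Put
$$g:=-q\,\frac{E_3E_{18}^3}{E_6E_9^3},\qquad y:=\frac{E_2^3E_3}{E_1^3E_6}=1+3q+6q^2+\cdots,\qquad \xi:=\frac{E_2^5E_6}{E_1E_3^5}.$$
Ramanujan's identities for the cubic continued fraction \cite[Ch.~20, Entry 1 and its proof]{Ber} state that
\begin{align*}
1-\frac1g&=\frac{\psi(q)}{q\psi(q^9)}, & 1+2g&=\frac{\varphi(-q)}{\varphi(-q^9)},\\
1-\frac1t&=\frac{\psi(q)^4}{q\psi(q^3)^4}, & 1+8t&=\frac{\varphi(-q)^4}{\varphi(-q^3)^4}.
\end{align*}
Comparing products, we obtain
\begin{equation}\label{eq:basic}
\xi=1-t,\quad y=\frac{1-g}{1+2g},\quad y^3=\frac{1-t}{1+8t},\quad u=-yt,\quad 2t=s(s+1).
\end{equation}
The evaluation of $\Lambda_3$ in \cite[Sect.~2.3]{CS} reads
$$\frac{E_1^{10}E_2^{10}E_6^{10}}{E_3^{30}}\sum_{n=0}^\infty PDO(8n)q^n=\xi^4(3-4\xi)^2.$$
In our notation, this is
\begin{equation}\label{eq:F}
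F:=\sum_{n=0}^\infty PDO(8n)q^n=\frac{y^2(1-4t)^2}{1+8t}=\frac{y^2(1-4y^3)^2}{1+8y^3}.
\end{equation}

\begin{theorem}\label{th:dissection}
Let
\begin{align*}
A&:=\tfrac14+11t+20t^2-480t^3+960t^4-512t^5,\\
B&:=160u^2+2^{14}u^5.
\end{align*}
If $8\mid N$, then
$$PDO(N)=(-2)^r[q^{N/8}]A+[q^{N/8}]B,$$
and the second term vanishes unless $r=0$.
\end{theorem}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. Let $R$ and $S$ act on $\CC(y)$ by the substitutions $y\mapsto\omega y$ and $y\mapsto(1-y)/(1+2y)$. Then $R^3=S^2=(SR)^3=1$, so they generate the alternating group of order $12$. Its group algebra contains the projections $\pi_i$ onto $y^i\CC(y^3)$ for $i=0,1,2$, and the average $\Pi$ over the normal subgroup $V$ of order $4$. We claim that
\begin{align}
S\pi_2&=-\tfrac34(4\pi_0-2\pi_1+\pi_2)S\pi_0S\pi_2+S\Pi\pi_2,\label{eq:ga1}\\
\pi_0S\pi_2S\pi_1&=\tfrac23\pi_0S\pi_1.\label{eq:ga2}
\end{align}
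It suffices to check these in each irreducible representation. In dimension one we have $S=\Pi=1$, and both are clear. In dimension three we have $\Pi=0$, and there is a basis with $Rx_i=\omega^ix_i$ and $Sx_i=\frac23(x_0+x_1+x_2)-x_i$. This gives \eqref{eq:ga2} at once. It also gives
$$-\tfrac34S\pi_0Sx_2=\tfrac16x_0-\tfrac13x_1-\tfrac13x_2,$$
which $4\pi_0-2\pi_1+\pi_2$ sends to $Sx_2$. Hence \eqref{eq:ga1} holds.

For $f\in\CC(y)$, we have $f(y)=(Sf)(g)$ by \eqref{eq:basic}. Since $g\in q\Z[[q^3]]$, the series $(\pi_iSf)(g)$ is the part of the $q$-expansion of $f(y)$ with exponents $\equiv i\pmod3$. Also, $(-2)^r$ equals $4,-2,1$ for $N/8\equiv0,1,2\pmod3$, respectively. We apply \eqref{eq:ga1} to $F=\pi_2F$ and evaluate at $g$. As $B\in q^2\Z[[q^3]]$, the theorem follows once we show that
$$-\tfrac34\pi_0SF=A\qquad\text{and}\qquad\Pi F=B.$$

From $Sy=(1-3y+6y^2-4y^3)/(1+8y^3)$ we get $F=2y^5-\frac54y^2+\frac38\pi_2Sy$. By \eqref{eq:ga2},
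$$-\tfrac34\pi_0SF=-\tfrac14\big(2p_5-\tfrac54p_2+\tfrac14p_1\big),\qquad p_j:=3\pi_0S(y^j).$$
Here $p_j$ is the sum of the $j$th powers of the three solutions $X$ of $\big(\frac{1-X}{1+2X}\big)^3=\frac{1-t}{1+8t}$, that is, of the roots of $X^3-(4t-1)X^2+(2t+1)X-t$. Newton's identities give
\begin{align*}
p_1&=4t-1,\qquad p_2=16t^2-12t-1,\\
p_5&=1024t^5-1920t^4+960t^3-30t^2-30t-1,
\end{align*}
and we obtain $A$.

Next, $u=y(y^3-1)/(1+8y^3)$ has degree $4$ in $y$ and satisfies $Su=u$ and $Ru=\omega u$. It therefore generates the fixed field of $V$. The poles of $F$ are poles of $u$, so $\Pi F$ is a polynomial in $u$. The finite poles of $F$ are simple, so $\Pi F\sim\frac12y^5\sim2^{14}u^5$ as $y\to\infty$. Since $R\Pi F=\omega^2\Pi F$, we conclude that $\Pi F=cu^2+2^{14}u^5$. Finally, $c=[q^2]F-[q^2]A=213-53=160$.
\end{proof}

We also need the modular equations of degree two. By \cite[Sect.~2.2]{CS},
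$$U\xi=5\xi-4\xi^2,\qquad U(\xi^2)=-9\xi+58\xi^2-80\xi^3+32\xi^4.$$
Equivalently, $t(\pm q^{1/2})$ are the roots of
\begin{equation}\label{eq:t2}
X^2-(8t^2-6t)X+t.
\end{equation}
From the product for $u$ we have $u(q)u(-q)=-u(q^2)$. Jacobi's identity $(-q;q^2)_\infty^8-(q;q^2)_\infty^8=16q(-q^2;q^2)_\infty^8$ gives $1/u(q)+1/u(-q)=-16u(q^2)$. Thus $u(\pm q^{1/2})$ are the roots of
\begin{equation}\label{eq:u2}
X^2-16u^2X-u.
\end{equation}
The sums of the $j$th powers of these roots are $2U(t^j)$ and $2U(u^j)$, respectively.

\subsection{Modular relations of degree $\ell$ for $s$}

Let $q=e^{2\pi i\tau}$. The standard criteria for eta-quotients \cite[Theorems 1.64 and 1.65]{Ono} show that $t$ is a Hauptmodul on $X_0(6)$, taking the values $0,1,-\frac18,\infty$ at the cusps $\infty,\frac12,0,\frac13$. They also show that $s$ is a Hauptmodul on $X_0(12)$. Since $s(s+1)=2t$, the finite cusp values of $s$ are the roots of
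$$P(X):=X(X+1)(X-1)(X+2)(2X+1).$$

\begin{theorem}\label{th:s}
If $f\in\Z_2[2t]$, then $\ell\,T_\ell f-(\ell+1)f$ lies in $8\Z_2[2t]$ and vanishes at $t=0$ and at $t=1$.
\end{theorem}

\begin{proof}
Let $s_0,\ldots,s_\ell$ be the functions $s(\ell\tau)$ and $s((\tau+b)/\ell)$ with $0\le b<\ell$, so that $\ell\,T_\ell(s^j)=\sum_is_i^j$. These are the functions $s(\gamma\tau)$, where $\gamma$ runs over the set $\Delta$ of integer matrices of determinant $\ell$ with lower left entry divisible by $12$. They are distinct, and $\Gamma_0(12)$ permutes them transitively.

\emph{Step 1: the shape of the modular equation.} A cusp of $X_0(12)$ is determined by the greatest common divisor of its denominator and $12$. Hence every $s_i$ has the same value as $s$ at every cusp. It follows that
$$\prod_{i}(X-s_i)=\Phi(X,s)$$
for an irreducible polynomial $\Phi\in\CC[X,Y]$, and that
\begin{equation}\label{eq:cusp}
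\Phi(X,c)=(X-c)^{\ell+1}\quad\text{whenever }P(c)=0.
\end{equation}
As $\Delta$ is closed under taking adjugates, $\Phi(Y,X)=\pm\Phi(X,Y)$. The sign is $+$ because $X-Y$ does not divide $\Phi$. Therefore
$$\Phi(X,Y)=(X-Y)^{\ell+1}+P(X)P(Y)Q(X,Y),$$
where $Q$ has degree at most $d:=\ell-5$ in each variable.

Since $s/2\in-q+q^2\Z[[q]]$, the elementary symmetric functions of the $s_i/2$ have $q$-expansions in $\Z[[q]]$, and so they lie in $\Z[s/2]$. Thus $\Phi(2X,2Y)\in2^{\ell+1}\Z[X,Y]$. The polynomial $P(2X)/4$ is primitive, so Gauss's lemma yields
\begin{equation}\label{eq:Qint}
Q(2X,2Y)\in2^{d+2}\Z[X,Y].
\end{equation}

\emph{Step 2: two symmetries.} The maps $\tau\mapsto\tau/(6\tau+1)$ and $\tau\mapsto\tau+\frac12$ normalize both $\Gamma_0(12)$ and $\Delta$. They act on $s$ by M\"obius transformations. The first fixes $t$ but not $s$, so it sends $s$ to $-1-s$. The second replaces $q$ by $-q$, and the expansion $s=-2q+2q^2+\cdots$ shows that it sends $s$ to $-s/(1+s)$. Consequently,
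\begin{equation}\label{eq:sym}
\Phi(-1-X,-1-Y)=\Phi(X,Y)=\big((1+X)(1+Y)\big)^{\ell+1}\Phi\Big(\frac{-X}{1+X},\frac{-Y}{1+Y}\Big).
\end{equation}
Indeed, the two outer polynomials vanish at $(s_0,s)$ and have degree at most $\ell+1$ in each variable, so they are constant multiples of $\Phi$. Setting $Y=0$ and using \eqref{eq:cusp} shows that both constants are $1$.

The polynomial $(X-Y)^{\ell+1}$ also satisfies \eqref{eq:sym}, and $P(X)P(Y)$ satisfies it with $6$ in place of $\ell+1$. Hence $Q$ satisfies it with $d$ in place of $\ell+1$.

\emph{Step 3: reduction modulo $2$.} Let $a$ be the least valuation of a coefficient of $Q$, and suppose that $a\le2$. Regard $\overline Q:=2^{-a}Q\bmod2$ as a nonzero form of bidegree $(d,d)$ on $\mathbb{P}^1\times\mathbb{P}^1$ over $\mathbb{F}_2$. By \eqref{eq:Qint}, it has multiplicity at least $d+2-a$ at $(0,0)$. By Step 2, the same is true at $(1,1)$ and at $(\infty,\infty)$.

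Write $\overline Q=(X-Y)^eQ_1$ with $e\le d$ maximal. On the diagonal, $Q_1$ is a nonzero binary form of degree $2(d-e)$ with three zeros of order at least $d+2-a-e$. Thus
$$3(d-e)+3(2-a)\le2(d-e),$$
which forces $e=d$ and $a=2$. Whether or not $a\le2$, we conclude that $Q\equiv4c(X-Y)^d\pmod{8\Z_2[X,Y]}$ with $c\in\{0,1\}$.

\emph{Step 4: power sums.} Since $d$ is even and $P(X)\equiv X^2(X+1)^2\pmod2$, we have $\Phi\equiv(X-Y)^{\ell+1}+4G^2\pmod8$ for some $G\in\Z[X,Y]$. As $\ell+1$ is even, it follows that
$$(X-Y)\,\partial_X\Phi\equiv(\ell+1)\Phi\pmod8.$$
Expanding in $\Z_2[s][[1/X]]$, we find
$$\sum_{j\ge0}\frac{\ell\,T_\ell(s^j)}{X^{j+1}}=\frac{\partial_X\Phi(X,s)}{\Phi(X,s)}\equiv\frac{\ell+1}{X-s}\pmod8.$$
So $\ell\,T_\ell f-(\ell+1)f\in8\Z_2[s]$ for every $f\in\Z_2[s]$. If $f\in\Z_2[2t]$, this difference is invariant under $s\mapsto-1-s$ by \eqref{eq:sym}, and hence lies in $8\Z_2[s(s+1)]=8\Z_2[2t]$. By \eqref{eq:cusp}, it vanishes at $s=0$ and $s=1$, that is, at $t=0$ and $t=1$.
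\end{proof}

\subsection{Modular relations of degree $\ell$ for $u$}

\begin{theorem}\label{th:u}
For $j\ge1$, we have a finite sum $T_\ell(u^j)=\sum_{i\ge1}H_{i,j}u^i$, in which
\begin{enumerate}
\item[(i)] $H_{i,j}=0$ unless $i\equiv\ell j\pmod3$;
\item[(ii)] $\nu(H_{i,j})\ge4\max\{0,i-j\}$;
\item[(iii)] $\nu(H_{i,j})\ge3$ if $i-j$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $u=\eta(6\tau)^8/\eta(3\tau)^8$ is modular on $\Gamma_0(18)$. The Fricke involution $W:\tau\mapsto-1/(18\tau)$ commutes with $T_\ell$ and sends $u$ to $1/(16u)$.

For $j\in\Z$, put $f_j:=u^{-\ell j}T_\ell(u^j)$. This is a Laurent series in $q^3$, and $f_j\circ W$ is a constant multiple of $f_{-j}$. So $f_j$ is invariant under $\tau\mapsto\tau+\frac13$ and under the conjugate of this map by $W$. In the variable $3\tau$, these two maps generate $\Gamma_0(2)/\{\pm1\}$, and $u^3$ is a Hauptmodul for that group with its zero and pole at the cusps. Hence $f_j\in\CC[u^3,u^{-3}]$.

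Since $u\in q+q^2\Z[[q]]$, it follows that $T_\ell(u^j)$ is a Laurent polynomial in $u$ over $\Z[1/\ell]$, with only positive powers when $j\ge1$. This proves (i). Applying $W$ gives
$$T_\ell(u^{-j})=\sum_i16^{j-i}H_{i,j}u^{-i},$$
which proves (ii).

Finally, $u\equiv qE_6^4\pmod8$. So, modulo $8$, all exponents of $q$ in $u^j$ have the parity of $j$, and the same holds for $T_\ell(u^j)$. Since $u^i=q^i+\cdots$, induction on $i$ gives (iii).
\end{proof}

\subsection{Recurrences}

The next lemma converts bounds for $T_\ell$ into bounds for coefficients.

\begin{lemma}\label{le:hecke}
Let $n=3^\alpha m$, with $m$, $e_\ell$, and $\cP$ as in the introduction.
\begin{enumerate}
\item[(i)] Let $\mathcal{L}\subset\Z_2[[q]]$ be a $\Z_2$-module with $T_\ell\mathcal{L}\subset2^{b(\ell)}\mathcal{L}$ and $b(\ell)\ge1$ for all $\ell$. Then every $f\in\mathcal{L}$ satisfies
$$\nu([q^n]f)\ge\sum_{\ell\in\cP}\big(b(\ell)+\nu(e_\ell+1)-1\big).$$
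\item[(ii)] If $f\in\Z_2[[q]]$ satisfies $T_\ell f=\lambda_\ell f$ with $\lambda_\ell\in2\Z_2$ for all $\ell$, then
$$\nu([q^n]f)=\nu([q^{3^\alpha}]f)+\sum_{\ell\in\cP}\big(\nu(\lambda_\ell)+\nu(e_\ell+1)-1\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The Hecke recurrence $T_{\ell^{e+1}}=T_\ell T_{\ell^e}-\ell^{-1}T_{\ell^{e-1}}$ gives
$$[q^n]f=[q^{3^\alpha}]\Big(\prod_{\ell\mid m}T_{\ell^{e_\ell}}\Big)f,\qquad T_{\ell^e}=\sum_{0\le i\le e/2}(-\ell)^{-i}\binom{e-i}{i}T_\ell^{e-2i}.$$
For even $e$, this operator lies in $1+2\Z_2[T_\ell/2]$. For $e=2c-1$, the coefficient of $T_\ell^{2a+1}$ is a unit times
$$\binom{c+a}{2a+1}=\frac{(c+a)\cdots c\cdots(c-a)}{(2a+1)!}.$$
This equals $c$ for $a=0$, and has valuation at least $\nu(c)-2a+1$ for $a\ge1$. So $T_{\ell^e}\in c\,T_\ell\big(1+2\Z_2[T_\ell/2]\big)$. Both assertions follow.
\end{proof}

\section{$2$-Adic analysis for $A$}\label{sec:A}

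\subsection{The operators $U$ and $T_\ell$}

Define
$$b_j:=2^{j-2}(t^j-t)\quad(j\ge2),\qquad \cA:=\Big\{\sum_{j\ge2}c_jb_j:c_j\in\Z_2\Big\}\subset\Z_2[[q]].$$
The sums converge coefficientwise in $\Z_2$. Equivalently, $\cA$ consists of the series $\sum_{j\ge1}f_jt^j$ with $\nu(f_j)\ge j-2$ and $\sum_jf_j=0$, and then $c_j=2^{2-j}f_j$. For coefficientwise convergence, $\cA$ is compact and $U$ and $T_\ell$ are continuous. It is therefore enough to test the following congruences on the $b_j$.

\begin{theorem}\label{th:A}
For $f=\sum_jc_jb_j\in\cA$,
\begin{align}
Uf&\equiv2(c_2+c_3)b_2\pmod{4\cA},\label{eq:UA}\\
T_\ell f&\equiv(1+\ell^{-1})f\pmod{8\cA}.\label{eq:TA}
\end{align}
\end{theorem}

\begin{proof}
Since $4b_j\in\Z[2t]$, the congruence \eqref{eq:TA} follows from Theorem \ref{th:s}.

By \eqref{eq:t2}, we have $Ut=4t^2-3t$ and
$$U(t^j)=(8t^2-6t)U(t^{j-1})-t\,U(t^{j-2}).$$
So each $U(t^j)$ with $j\ge1$ lies in $t\Z[t]$ and equals $1$ at $t=1$. In particular, $Ub_j$ is a linear combination of the $b_i$.

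The series $2t(\pm q^{1/2})$ are the roots of $X^2-\big((4t)^2-3(4t)\big)X+4t$. Hence $2^{j+1}U(t^j)\in\Z[4t]$, that is, $\nu\big([t^i]U(t^j)\big)\ge2i-j-1$. For $i\ge3$, the coefficient of $b_i$ in $Ub_j$ is $2^{j-i}[t^i]U(t^j)$, so its valuation is at least $i-1\ge2$. The coefficient of $b_2$ is $2^{j-2}\big([t^2]U(t^j)-4\big)$. It equals $14$ for $j=2$ and $10$ for $j=3$, and it is divisible by $4$ for $j\ge4$. This proves \eqref{eq:UA}.
\end{proof}

\subsection{New auxiliary functions}

Put
$$L:=\frac18\log(1+8t)=\frac12\log\frac{\varphi(-q)}{\varphi(-q^3)},\qquad C:=A-\frac14+\varrho L.$$
From $\varphi(-q)=\prod_{n\ge1}(1-q^n)/(1+q^n)$, the coefficient of $q^n$ in $\frac12\log\varphi(-q)$ is $-\sum1/d$, taken over the odd divisors $d$ of $n$. Hence, for all $i,\alpha\ge0$ and $m$ prime to $6$,
\begin{equation}\label{eq:L}
[q^{2^i3^\alpha m}]L=-\frac{\sigma(m)}{3^\alpha m}.
\end{equation}
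Since $L\equiv t\pmod2$, we have $b_2\equiv L(q)+L(q^2)\pmod2$. As $\sigma(m)$ is odd exactly when $m$ is a square, we obtain
\begin{equation}\label{eq:b2}
b_2\equiv\sum_{x\ge1\text{ odd}}\big(q^{x^2}+q^{3x^2}\big)\pmod2.
\end{equation}

\begin{theorem}\label{th:Psi}
There is a series $\Psi=\sum_{n\ge1}a(n)q^n\in b_2+2\cA$ with $a(1)=1$ and $T_\ell\Psi=a(\ell)\Psi$ for all $\ell$, such that for every $k\ge3$,
\begin{equation}\label{eq:UC}
U^{k-3}C\equiv2^{k+1}\epsilon_k\Psi\pmod{2^{2k-2}\cA}
\end{equation}
with $\epsilon_k\in\Z_2$. If $k\ge4$, then $\epsilon_k$ is a unit.
\end{theorem}

\begin{proof}
By \eqref{eq:UA}, the operator $U_*:=U/2$ acts on $\cA$. Let $\mathcal G$ be the set of $f\in b_2+2\cA$ with $[q]f=1$. It contains $b_2$ and is complete for the metric defined by the submodules $2^i\cA$.

For $f\in\mathcal G$, \eqref{eq:UA} gives $U_*f\in b_2+2\cA$ and $U_*\cA\subset\Z_2U_*f+2\cA$. If $f'\in\mathcal G$ and $f'\equiv f\pmod{2^i\cA}$ with $i\ge1$, it follows that
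$$U_*f'\in(1+2^i\Z_2)U_*f+2^{i+1}\cA.$$
So $f\mapsto U_*f/([q]U_*f)$ is a contraction of $\mathcal G$. Let $\Psi$ be its fixed point. Then $U_*\Psi=\lambda\Psi$ for a unit $\lambda$, and induction gives
\begin{equation}\label{eq:iter}
U_*^i\cA\subset\Z_2\Psi+2^i\cA\qquad(i\ge0).
\end{equation}
In particular, $T_\ell\Psi=\lambda^{-i}U_*^iT_\ell\Psi$ lies in $\Z_2\Psi+2^i\cA$ for every $i$. Comparing coefficients of $q$, we get $T_\ell\Psi=a(\ell)\Psi$.

The coefficients of $A-\frac14$, as a polynomial in $t$, add up to $-1$. Those of $\varrho L$ add up to $1$ in $\Z_2$, by the definition of $\varrho$. Hence $C=\sum_jc_jb_j$, where
\begin{gather*}
c_2=20-4\varrho,\qquad c_3=-240+\tfrac{32}{3}\varrho,\qquad c_4=240-32\varrho,\\
c_5=-64+\tfrac{512}{5}\varrho,\qquad c_j=(-1)^{j-1}2^{2j-1}\varrho/j\quad(j\ge6).
\end{gather*}
Since $\varrho\equiv5\pmod8$, we have $C\in16\cA$ and $c_2+c_3\equiv16\pmod{32}$. Now $U^{k-3}C=2^{k+1}U_*^{k-3}(C/16)$, so \eqref{eq:iter} yields \eqref{eq:UC}. For $k\ge4$, \eqref{eq:UA} shows that $U_*^{k-3}(C/16)\in b_2+2\cA$, and so $\epsilon_k$ is a unit.
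\end{proof}

We now define $\beta(\ell):=\nu(a(\ell))$.

\begin{theorem}\label{th:a}
If $\ell\not\equiv7,47\pmod{48}$, then $\beta(\ell)=\min\{3,\nu(\ell+1)\}$; otherwise $\beta(\ell)\ge4$. Furthermore,
\begin{equation}\label{eq:an}
\nu\big(a(3^\alpha m)\big)=\sum_{\ell\in\cP}\big(\beta(\ell)+\nu(e_\ell+1)-1\big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:TA}, $a(\ell)\equiv1+\ell^{-1}\pmod8$. This settles the first assertion unless $\ell\equiv7\pmod8$. Since $a(3^\alpha)$ is odd by \eqref{eq:b2}, Lemma \ref{le:hecke}(ii) gives \eqref{eq:an}.

Let $\ell\equiv7\pmod8$, and put $f:=b_2/(1+2s)$. The relation $s+s^2=2t$ shows that $s\in\Z[[2t]]$. Also, $b_2(2t)^i=b_{i+2}-2b_{i+1}$ for $i\ge1$. Hence $f\equiv b_2\equiv\Psi\pmod{2\cA}$. As $T_\ell\cA\subset8\cA$, we get
$$a(\ell)\equiv[q^\ell]f\pmod{16}.$$
Since $b_2=-t\xi$, a comparison of products and Ramanujan's identity \cite[Ch.~19, Entry 3(iii)]{Ber} give
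$$\varphi(-q^3)^4f=q\psi(q)^2\psi(q^3)^2=\sum_{n\ge1,\ 3\nmid n}\frac{nq^n}{1-q^{2n}}.$$
The coefficient of $q^\ell$ on the right is $\ell+1$. By Jacobi's four-square theorem,
$$\varphi(-q^3)^4\equiv1+8\sum_{z\ge1}\big(q^{3z^2}+q^{6z^2}\big)\pmod{16}.$$
Together with \eqref{eq:b2}, this shows that $a(\ell)\equiv\ell+1+8Z\pmod{16}$, where $Z$ counts the representations $\ell=x^2+3z^2$ and $\ell=x^2+6z^2$ with $x,z\ge1$ and $x$ odd.

The first kind is impossible modulo $4$. It is classical that there is exactly one of the second kind if $\ell\equiv7\pmod{24}$, and none if $\ell\equiv23\pmod{24}$. Thus $a(\ell)\equiv0,8,8,0\pmod{16}$ for $\ell\equiv7,23,31,47\pmod{48}$, respectively.
\end{proof}

\section{$2$-Adic analysis for $B$}\label{sec:B}

In this section the indices $i,j,n$ are positive and prime to $3$. Put $v_j:=16^{\lfloor j/3\rfloor}u^j$. Let $\cB_1$ and $\cB_2$ be the $\Z_2$-spans of the $v_j$ with $j\equiv1$ and $j\equiv2\pmod3$, respectively, and let $\cB:=\cB_1+\cB_2$.

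By \eqref{eq:u2} and Waring's formula,
\begin{equation}\label{eq:Uu}
2U(u^j)=\sum_{0\le c\le j/2}\frac{j}{j-c}\binom{j-c}{c}16^{j-2c}u^{2j-3c}=:\sum_i16^{(2i-j)/3}\mu_{i,j}u^i.
\end{equation}
The $\mu_{i,j}$ are integers and vanish unless $i\equiv2j\pmod3$. We have $\mu_{2j,j}=1$, and $\mu_{(j+3)/2,j}=j$ for odd $j$.

\begin{theorem}\label{th:UB}
For $k\ge3$, we have $U^{k-3}B\in2^{3\lceil k/2\rceil-1}\cB$.
\end{theorem}

\begin{proof}
By \eqref{eq:Uu}, the coefficient of $v_i$ in $Uv_j$ is $8\mu_{i,j}16^{\lfloor i/3\rfloor}$ if $j\equiv1\pmod3$, and $\frac12\mu_{i,j}16^{\lfloor i/3\rfloor}$ if $j\equiv2\pmod3$. In the latter case $i=1$ occurs only for $j=2$, where $\mu_{1,2}=2$. Hence $U\cB_1\subset8\cB_2$ and $U\cB_2\subset\cB_1$. Since $B=160v_2+2^{10}v_5\in32\cB_2$, the result follows by induction.
\end{proof}

\begin{theorem}\label{th:TB}
If $\ell\equiv2\pmod3$, then $T_\ell\cB\subset8\cB$. If $\ell\equiv1\pmod3$, then $T_\ell f\equiv(\ell+1)f\pmod{4\cB}$ for all $f\in\cB$.
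\end{theorem}

\begin{proof}
The coefficient of $v_i$ in $T_\ell v_j$ is $16^{\lfloor j/3\rfloor-\lfloor i/3\rfloor}H_{i,j}$. It is divisible by $16$ if $\lfloor i/3\rfloor<\lfloor j/3\rfloor$. It is also divisible by $16$ if $i>j$, by Theorem \ref{th:u}(ii), because $i-\lfloor i/3\rfloor$ is strictly increasing on the integers prime to $3$. Only $i=j$ and $i=j-1$ remain. If $\ell\equiv2\pmod3$, the first is excluded by Theorem \ref{th:u}(i), and the second contributes a multiple of $8$ by Theorem \ref{th:u}(iii).

Now let $\ell\equiv1\pmod3$, so that $T_\ell v_j\equiv H_{j,j}v_j\pmod{16\cB}$. Comparing coefficients of $u^i$ in $T_\ell U(u^j)=UT_\ell(u^j)$, we find
$$\sum_n16^{2(n-i)/3}H_{i,n}\,\mu_{n,j}=\sum_n16^{(j-n)/3}\mu_{i,n}H_{n,j}.$$
By Theorem \ref{th:u}(i) and (ii), the terms with $n\ne i$ on the left and those with $n\ne j$ on the right are divisible by $16$. So $H_{i,i}\equiv H_{j,j}\pmod{16}$ whenever $\mu_{i,j}$ is odd. This links each even $j$ to $j/2$, and each odd $j\ge5$ to the smaller index $(j+3)/2$. Therefore
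$$H_{j,j}\equiv H_{1,1}=[q^\ell]u\equiv[q^\ell]\,qE_6^4\pmod8$$
for all $j$.

The series $qE_6^4$ is the newform of the elliptic curve $Y^2=X^3+1$ \cite{MO}. Its $\ell$th coefficient is thus $\ell+1$ minus the number of points of the curve over $\mathbb{F}_\ell$. For $\ell\equiv1\pmod3$, all the $2$-torsion points are defined over $\mathbb{F}_\ell$, so this number is divisible by $4$.
\end{proof}

\section{$2$-Adic analysis for $PDO$}\label{sec:PDO}

Let $8\mid N$ and $n=3^\alpha m$, and put
$$\cE(N):=PDO(N)-(-2)^r\varrho\,\frac{\sigma(m)}{3^\alpha m}.$$
By Theorem \ref{th:dissection} and \eqref{eq:L},
$$\cE(N)=(-2)^r[q^n]U^{k-3}C+[q^n]U^{k-3}B.$$
Lemma \ref{le:hecke}(i) and \eqref{eq:TA} give $\nu([q^n]f)\ge w$ for $f\in\cA$. The same lemma and Theorem \ref{th:TB} give $\nu([q^n]f)\ge w-h$ for $f\in\cB$. Hence Theorems \ref{th:Psi} and \ref{th:UB} yield
\begin{equation}\label{eq:E}
\cE(N)=(-2)^r2^{k+1}\epsilon_k\,a(n)+X_N+Y_N,
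\end{equation}
where $Y_N=[q^n]U^{k-3}B$ vanishes unless $r=0$, and
\begin{equation}\label{eq:XY}
\nu(X_N)\ge2k-2+r+w,\qquad\nu(Y_N)\ge3\lceil k/2\rceil-1+w-h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:formula}]
By Theorem \ref{th:a}, $\nu(a(n))\ge w$, with equality if and only if $\cP$ contains no prime congruent to $7$ or $47$ modulo $48$. So each term of \eqref{eq:E} has valuation at least $\theta(N)$.

Under \eqref{eq:range}, we have $\theta(N)=k+1+r+w$, the number $\epsilon_k$ is a unit, and both $X_N$ and $Y_N$ have valuation greater than $\theta(N)$. Thus $\nu(\cE(N))=\theta(N)$ if and only if $\nu(a(n))=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The integers $N$ and $4N$ share $r$, $\alpha$, and $m$. Hence
$$PDO(4N)-PDO(N)=\cE(4N)-\cE(N).$$
Since $\theta(4N)\ge\theta(N)+2$, both assertions follow from Theorem \ref{th:formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CS}]
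For $k\ge3$ we have $3\lceil k/2\rceil-1\ge k+1$. Also, $w-h\ge\sum_{\ell\in\cP}\nu(e_\ell+1)=\nu(d(m))$. Therefore
$$\theta(N)\ge k+1+r+\nu(d(m)).$$
Take $N=2^{2K+1}n$, so that $k\ge2K+1$. If $d(m)$ is even, the congruence follows. If $d(m)$ is odd, then $m$ is a square and $m\equiv1\pmod3$. In that case either $k>2K+1$ or $r\ne0$, and so $\theta(N)\ge2K+3$.

Using this congruence for $n$ and for $2n$, we see that $2^{2\lceil k/2\rceil+1}$ divides all the differences in the second assertion. For $N=2^k$ with $k\ge5$, condition \eqref{eq:range} holds, $\cP$ is empty, and $\theta(N)=2\lceil k/2\rceil+1$. So this power is exact.
\end{proof}

\begin{remark}\label{rem:sharp}
The congruence \eqref{eq:main} fails for each of $k=0,1,2$. For $N=5,2,12$, the differences $PDO(4N)-PDO(N)$ are $540$, $20$, $90704$. Their valuations are $2,2,4$, while $\theta(N)=3,3,5$.

The second entry of the minimum is needed at $N=112$, where $k=4$, $r=0$, $w=3$, and $h=1$. By \eqref{eq:Uu}, $UB\equiv160u\pmod{2^8}$, so $Y_N\equiv160\cdot36\pmod{2^8}$. Hence $\nu\big(PDO(448)-PDO(112)\big)=7=\theta(112)$, which is less than $k+1+w$.
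\end{remark}

\section{The exceptional primes}\label{sec:exc}

We use the following theorem of Deligne \cite{Del} and Carayol \cite{Car}. Let $f$ be a newform of weight at least $2$, level dividing $6$, and trivial character, and let $G_\Q:=\mathrm{Gal}(\overline{\Q}/\Q)$. There is a continuous representation $\rho_f:G_\Q\to\mathrm{GL}_2(\overline{\Q}_2)$, unramified outside $\{2,3\}$, such that the trace of $\rho_f(\mathrm{Frob}_\ell)$ is the $\ell$th coefficient of $f$, and the inertia group at $3$ acts unipotently.

\begin{proof}[Proof of Theorem \ref{th:beta}]
Fix $n$. By \eqref{eq:E} and \eqref{eq:XY},
$$\frac{PDO(4N)-PDO(N)}{(-2)^r2^{k+1}}-(4\epsilon_{k+2}-\epsilon_k)\,a(n)$$
tends to $0$ in $\Q_2$ as $k\to\infty$. Since $4\epsilon_{k+2}-\epsilon_k$ is a unit for $k\ge4$, Theorem \ref{th:a} gives \eqref{eq:limit} and the stated values of $\beta(\ell)$. It remains to compute the densities.

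Fix $J>i$. Modulo $2^J$, the series $\Psi$ is a polynomial in $t(1-t)\Z[t]$. Multiply this polynomial by $\varphi(-q^3)^{2\kappa}$, where $\kappa$ is a large multiple of $2^J$. The form $\varphi(-q^3)^8$ has weight $4$ on $\Gamma_0(6)$ and vanishes at the cusps $0$ and $\frac13$. So the product is a cusp form of weight $\kappa$ on $\Gamma_0(6)$, with integer coefficients, congruent to $\Psi$ modulo $2^J$.

Let $\mathbb{T}$ be the $\Z_2$-algebra generated by the Hecke operators $T(\ell)$ on $S_\kappa(\Gamma_0(6))$. Since $\ell^{\kappa-1}\equiv\ell^{-1}\pmod{2^J}$, our form is an eigenform modulo $2^J$ with first coefficient $1$. It defines a ring homomorphism $\mathbb{T}\to\Z/2^J\Z$ sending $T(\ell)$ to $a(\ell)$.

Through the eigenvalues of newforms, $\mathbb{T}$ is a closed subring of $\prod_f\overline{\Q}_2$. By Chebotarev's theorem, $(\operatorname{tr}\rho_f)_f$ takes values in $\mathbb{T}$. Composing the two maps gives a continuous class function
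$$\mathbf{a}:G_\Q\to\Z/2^J\Z,\qquad\mathbf{a}(\mathrm{Frob}_\ell)=a(\ell)\bmod 2^J.$$

Choose $\iota$ in an inertia group at $3$ acting nontrivially on the cube roots of unity. It raises the $48$th roots of unity to the $17$th power. Let $\phi$ be a Frobenius element in the corresponding decomposition group, and put $\iota':=\phi\iota\phi^{-1}\iota^{-1}$. A unipotent action of inertia factors through its maximal pro-$2$ quotient, on which conjugation by $\phi$ is cubing. So $\rho_f(\iota')=\rho_f(\iota)^2$ and $\rho_f(\iota')^x=1+2x(\rho_f(\iota)-1)$. Hence
\begin{equation}\label{eq:affine}
\mathbf{a}\big(\gamma(\iota')^x\big)=\mathbf{a}(\gamma)+2x\big(\mathbf{a}(\gamma\iota)-\mathbf{a}(\gamma)\big)\qquad(\gamma\in G_\Q,\ x\in\Z).
\end{equation}

Let $\Omega$ be the set of $\gamma\in G_\Q$ raising the $M$th roots of unity to the power $c$. Since $\iota'$ is a commutator, $\Omega\iota'=\Omega$. Multiplication by $17$ takes the classes $7,47$ modulo $48$ to $23,31$. Thus Theorem \ref{th:a} and Chebotarev's theorem give
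$$\mathbf{a}(\gamma)\equiv0,\qquad\mathbf{a}(\gamma\iota)\equiv8\pmod{16}\qquad(\gamma\in\Omega).$$
For $\gamma\in\Omega$ and $0\le x<2^{J-4}$, the value \eqref{eq:affine} therefore runs once through $16\Z/2^J\Z$. Averaging over $x$ and using the invariance of Haar measure, we see that the restriction of $\mathbf{a}$ to $\Omega$ is uniformly distributed on $16\Z/2^J\Z$. The proportion of elements of this group with valuation $i$ is $2^{3-i}$, and Chebotarev's theorem completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Chern and Sellers \cite[Sect.~7]{CS} asked whether their family could lead to divisibility of $PDO(n)$ by higher powers of $2$. Since $\nu(\sigma(m))\ge w$, Theorem \ref{th:formula} shows that if $8\mid N$, then $PDO(N)$ is divisible by $2^{r+w}$ when $r\ne0$, and by $2^{w-h}$ when $r=0$. For example, if $\ell_1,\ldots,\ell_j$ are distinct primes congruent to $7$ modulo $8$, none of which divides $n$, then for all $k\ge3$,
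$$PDO(2^k\cdot3\ell_1\cdots\ell_j\,n)\equiv0\pmod{2^{3j+2}}.$$
The same theorem allows us to compare $N$ with $2N$ rather than $4N$. For instance,
$$PDO(2N)\equiv PDO(N)\pmod{2^{k+3+w}}\qquad\text{whenever }24\mid N.$$

Two questions remain open. Outside the range \eqref{eq:range}, we have in general proved only the lower bound $\theta(N)$. Also, although Theorem \ref{th:beta} shows that $\beta(\ell)$ is finite for a set of primes of density one, we do not know that it is finite for every prime. This amounts to the nonvanishing of every $a(\ell)$, an analogue for $\Psi$ of Lehmer's question on Ramanujan's $\tau$-function.

\end{document}
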